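\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}
\allowdisplaybreaks

\begin{document}
\title[Sharp concentration-compactness principles]{Sharp concentration-compactness principles for $W^{s,p(\cdot,\cdot)}(\R^N)$ and application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
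We prove that a fractional Sobolev space with a log-H\"older exponent embeds into the Lebesgue space with the variable critical exponent, and that no weaker modulus of continuity suffices. For uniformly continuous exponents we prove a concentration-compactness principle with localized constants, together with a converse. We give a sharp lower bound for these constants and compute them under a vanishing log-H\"older condition. The same argument answers a question of Fern\'andez Bonder, Saintier and Silva on first-order spaces. A multiplicity result for critical nonlocal equations follows.
\end{abstract}
\maketitle

\section{Introduction}

Nonlocal operators describe long-range interactions, and variable exponents describe media whose response changes from point to point; see \cite{DPV} and \cite{DHHR}. The spaces $W^{s,p(\cdot,\cdot)}$ of Kaufmann, Rossi and Vidal \cite{KRV} combine the two features. Their natural critical exponent is
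\[
p_s^*(x)=\frac{Np(x,x)}{N-sp(x,x)}.
\]
Equations with this growth call for a critical embedding and for a description of its loss of compactness. The models for the latter are the concentration-compactness principle (CCP) of Lions \cite{Li} and its version at infinity \cite{Ch}. They were extended to $W^{1,p(\cdot)}$ in \cite{FS,Fu,FSS,SS} and to $W^{s,p}$ in \cite{FSS2}.

For $W^{s,p(\cdot,\cdot)}$, a critical embedding and both CCPs were obtained by Ho and Kim \cite{HK}. Sakuma \cite{Sa1,Sa2} extended the embedding to variable order, and versions of the CCPs for systems appear in \cite{BHN}. However, the hypotheses of the critical embeddings in \cite{HK,Sa2} force $p(x,x)$, and hence $p_s^*$, to be \emph{constant} (see Remark~\ref{rem}). The CCPs of \cite{HK} require in addition that $p$ equal its maximum on a whole strip around the diagonal. Nonconstant critical exponents have been reached, under log-H\"older continuity, in other scales: first-order spaces \cite{DHHR}, Triebel--Lizorkin spaces \cite{Vy} and Haj\l asz-type spaces \cite{ADGK}.

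Our first aim is the embedding into $L^{q(\cdot)}$ for the whole range $p(x,x)\le q(x)\le p_s^*(x)$. Theorem~\ref{T.emb} gives it for every log-H\"older $p$, and more generally under a one-sided condition coupling $p$ and $q$. No condition at infinity is needed. For every weaker modulus of continuity the embedding can fail (Example~\ref{ex}).

Our second aim is a CCP with no structural assumption on $p$ (Theorems~\ref{T.ccp} and~\ref{T.inf}). It involves a localized Sobolev constant $S(x)$, and it has a converse. Thus it determines all possible defect measures, provided that the set
\[
\mathcal R=\Big\{x:\ q(x)=p_s^*(x)=\sup_y p(x,y)\Big\}
\]
is empty. This is the case in \cite{HK}, and whenever $\sup p<\inf q$. If $\mathcal R=\emptyset$, the embedding alone implies the CCP in the form of Lions. If $\mathcal R\ne\emptyset$, this implication can be false, although the CCP still holds for log-H\"older exponents.

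Our third aim is to evaluate $S(x)$ (Theorem~\ref{T.S}). We prove a sharp lower bound, and show that $S(x)$ is the Sobolev constant of the frozen exponent $p(x,x)$ when the exponents have modulus of continuity $o(1/\log(1/r))$. For $W^{1,p(\cdot)}$ this equality was posed as an open problem in \cite{FSS}, and our proof settles that case too (Corollary~\ref{C.first}). We also obtain a necessary and sufficient condition for local compactness (Corollary~\ref{C.comp}). Sufficient conditions were given in \cite{KS,MOSS,EGN} for first-order spaces and in \cite{Sa2} for fractional ones.

As an application, we extend the multiplicity theorem of \cite{HK} for
\begin{equation}\label{eq}
\mathcal Lu+|u|^{p(x,x)-2}u=f(x,u)+\lambda|u|^{q(x)-2}u\quad\text{in }\R^N,
\end{equation}
where $\mathcal L$ is the fractional $p(\cdot,\cdot)$-Laplacian, to all exponents with $\sup p<\inf q$ for which the embedding holds (Theorem~\ref{T.app}).

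Two points are not settled here. We give no explicit condition on an individual pair $(p,q)$ that is both necessary and sufficient for the embedding, and we do not characterize the defect measures that charge $\mathcal R$.

Section~\ref{S2} collects preliminaries and Section~\ref{S3} contains the embedding. The CCPs and their constants are treated in Section~\ref{S4}, and problem \eqref{eq} in Section~\ref{S5}. The Appendix proves a semicontinuity property of the classical constants.

\section{Lebesgue spaces with variable exponents and classical fractional spaces}\label{S2}

For a bounded function $t$ we write $t^-=\inf t$ and $t^+=\sup t$. If $t\ge1$ is a bounded measurable function on a measure space, $L^{t(\cdot)}$ carries the Luxemburg norm $\|\cdot\|_{t(\cdot)}$, and (see \cite{DHHR})
\begin{equation}\label{nm}
\min\big\{\|f\|_{t(\cdot)}^{t^-},\|f\|_{t(\cdot)}^{t^+}\big\}\le\int|f|^{t}\le\max\big\{\|f\|_{t(\cdot)}^{t^-},\|f\|_{t(\cdot)}^{t^+}\big\}.
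\end{equation}
For each $\e>0$ we have $\big||a+b|^t-|a|^t\big|\le\e|a|^t+C_\e|b|^t$, uniformly for $1\le t\le t^+$. So the proof of Brezis and Lieb \cite{BL} gives the following.

\begin{proposition}\label{P.BL}
If $f_n\to f$ a.e.\ and $\sup_n\int|f_n|^t<\infty$, then $|f_n|^t-|f_n-f|^t-|f|^t\to0$ in $L^1$.
\end{proposition}

For constants $0<\sigma<1$ and $1<a<N/\sigma$, put $b=Na/(N-\sigma a)$ and
\[
[v]_{\sigma,a,G}^a=\int_G\int_G\frac{|v(x)-v(y)|^a}{|x-y|^{N+\sigma a}}\dd x\dd y,\qquad
\Sigma(\sigma,a)=\inf_{0\ne v\in C_c^\infty(\R^N)}\frac{[v]_{\sigma,a}}{\|v\|_b},
\]
where $[v]_{\sigma,a}=[v]_{\sigma,a,\R^N}$.

\begin{proposition}[\cite{DPV}]\label{P.sob}
We have $\Sigma(\sigma,a)>0$, and $\Sigma(\sigma,a)\|v\|_b\le[v]_{\sigma,a}$ for all $v\in L^a(\R^N)$.
\end{proposition}

Let $\ell(r)=1/\log(e+1/r)$ and $\ell(0)=0$. This function is increasing. It is subadditive, because $\ell(r)/r$ decreases. A function is \emph{log-H\"older} if it has modulus of continuity $C\ell$. We write $B_r=B_r(0)$. Finite nonnegative measures converge \emph{narrowly} if they converge against all bounded continuous functions; this convergence is metrizable.

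\section{The critical embedding of $W^{s,p(\cdot,\cdot)}(\Omega)$}\label{S3}

Let $\Omega\subset\R^N$ be open. Our standing assumption is
\begin{itemize}
\item[$(\mathcal P)$] $s\in(0,1)$, and $p$ is symmetric and uniformly continuous on $\Omega\times\Omega$, with $1<p^-\le p^+<N/s$.
\end{itemize}
Write $p(x)=p(x,x)$. For $G\subset\Omega$, let $p_G^\pm$ be the supremum and infimum of $p$ on $G\times G$, and $q_G^\pm$ those of $q$ on $G$. Set
\[
D_Gu(x)=\int_G\frac{|u(x)-u(y)|^{p(x,y)}}{|x-y|^{N+sp(x,y)}}\dd y,\qquad \E(u;G)=\int_GD_Gu\dd x,
\]
and $M_G(u)=\int_G|u|^{p(x)}\dd x+\E(u;G)$. The space $W^{s,p(\cdot,\cdot)}(\Omega)=\{u:M_\Omega(u)<\infty\}$ is normed by $\|u\|_{s,p,\Omega}=\inf\{\lambda>0:M_\Omega(u/\lambda)\le1\}$. It is separable and reflexive, and its norm and modular are related as in \eqref{nm}.

\begin{proposition}[{\cite{KRV}, \cite[Theorem 3.2]{HK}}]\label{P.sub}
If $B$ is a ball, $t\in C(\overline B)$ and $1\le t<p_s^*$ on $\overline B$, then $W^{s,p(\cdot,\cdot)}(B)$ embeds compactly into $L^{t(\cdot)}(B)$.
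\end{proposition}

Consider the following condition on a bounded measurable function $q\ge1$.
\begin{itemize}
\item[$(\mathcal H)$] There is $A\ge0$ such that
\[
\frac N{p(y,z)}-s\le\frac N{q(x)}+A\,\ell(|x-y|+|y-z|)\qquad\text{for all }x,y,z\in\Omega.
\]
\end{itemize}
It implies $q\le p_s^*$. If $p$ is log-H\"older, it holds for every $q\le p_s^*$.

\begin{theorem}[Critical embedding]\label{T.emb}
Suppose that $|\Omega\cap B_r(x)|\ge c_0r^N$ for some $c_0>0$ and all $x\in\Omega$, $0<r\le1$. Assume $(\mathcal P)$, $(\mathcal H)$ and $q(x)\ge p(x)$. Then
\[
\|u\|_{L^{q(\cdot)}(\Omega)}\le C\|u\|_{s,p,\Omega}\qquad\text{for all }u\in W^{s,p(\cdot,\cdot)}(\Omega),
\]
where $C$ depends only on $N,s,p^+,q^+,A,c_0$. In particular, $W^{s,p(\cdot,\cdot)}(\Omega)\hookrightarrow L^{p_s^*(\cdot)}(\Omega)$ if $p$ is log-H\"older.
\end{theorem}

The proof adapts a pointwise argument for constant exponents due to Brezis (see \cite{Po}, and compare \cite{SV}).

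\begin{proof}
Define $h(y)=\inf_{x\in\Omega}\{N/q(x)+A\ell(|x-y|)\}$ and $\tilde q=N/h$. Then $q\le\tilde q\le q^+$. By $(\mathcal H)$ and the subadditivity of $\ell$,
\begin{equation}\label{h}
|h(x)-h(y)|\le A\ell(|x-y|),\qquad \frac N{p(x,y)}\le s+h(x)+A\ell(|x-y|).
\end{equation}
Suppose that $\int_\Omega|u|^{\tilde q}\le1$. Let $K\ge2$ be a constant to be chosen, and let $x$ be a point with $t:=|u(x)|\ge K^{2N}$. Put $r=Kt^{-1/h(x)}$. Since $h\le N$, we have $r\le t^{-1/(2N)}<1$, and so
\begin{equation}\label{tl}
t^{\ell(r)}\le e^{2N}.
\end{equation}
By \eqref{h} and \eqref{tl}, for $y\in\Omega\cap B_r(x)$,
\[
(t/2)^{\tilde q(y)}\ge c_1t^{\tilde q(x)}=c_1K^Nr^{-N},
\]
with $c_1>0$ independent of $K$. Fix $K$ so that $c_1K^N\ge2/c_0$. By Chebyshev's inequality, the set $G=\{y\in\Omega\cap B_r(x):|u(y)|\le t/2\}$ has measure at least $c_0r^N/2$. For $y\in G$,
\[
\frac{|u(x)-u(y)|}{|x-y|^s}\ge\frac{t^{(s+h(x))/h(x)}}{2K^s},\qquad p(x,y)\big(s+h(x)\big)\ge N-p^+A\ell(r).
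\]
Raise the first inequality to the power $p(x,y)$, use the second together with \eqref{tl}, and integrate over $G$ against $|x-y|^{-N}\dd y$. This gives
\[
D_\Omega u(x)\ge c\,|u(x)|^{\tilde q(x)}.
\]
Where $|u|<K^{2N}$ we have $|u|^{\tilde q}\le C|u|^{p(x)}$. Thus $\int_\Omega|u|^{\tilde q}\le1$ implies $\int_\Omega|u|^{\tilde q}\le CM_\Omega(u)$.

A bounded $u\in W^{s,p(\cdot,\cdot)}(\Omega)\setminus\{0\}$ belongs to $L^{\tilde q(\cdot)}$. Applying the last implication to $u/\|u\|_{\tilde q(\cdot)}$ gives $\|u\|_{\tilde q(\cdot)}\le C\|u\|_{s,p,\Omega}$. For general $u$, apply this to $\min\{|u|,k\}$ and let $k\to\infty$. Finally, $|u|^q\le|u|^{p(x)}+|u|^{\tilde q}$.
\end{proof}

\begin{remark}\label{rem}
(a) If $|\Omega|<\infty$, the assumption $q\ge p$ can be dropped. Indeed, by uniform continuity $\max\{p(x),q(x)\}$ also satisfies $(\mathcal H)$.

(b) In \cite[Theorem 3.3]{HK}, $\Omega$ is $\R^N$ or a bounded Lipschitz domain, and for some $\e>0$ the quantity
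\[
\Big(p(x,y)-\inf_{(B_\e(x)\cap\Omega)\times(B_\e(y)\cap\Omega)}p\Big)\log\frac1{|x-y|}
\]
is assumed bounded for $0<|x-y|<1/2$. Letting $y\to x$ gives $p(x,x)\le p(x',y')$ for all $x',y'\in B_\e(x)\cap\Omega$. Hence $p(x,x)$ is a constant $p_0$, and $p(y,z)\ge p_0$ for $|y-z|<\e$. So $(\mathcal H)$ holds for all $q\le p_s^*$, and Theorem~\ref{T.emb} contains that result.

(c) The proof does not use that $s$ is constant. It applies to a variable order $s(\cdot,\cdot)$ with values in $(0,1)$ if $s$ is replaced by $s(y,z)$ in $(\mathcal H)$. It therefore also contains the continuous critical embedding of \cite{Sa2}.
\end{remark}

\section{The concentration-compactness principles and their constants}\label{S4}

\subsection{Statements}
From now on $\Omega=\R^N$. We write $W$, $\|\cdot\|$ and $M$ for the space, its norm and its modular, and we put $U(u)=|u|^{p(x)}+D_{\R^N}u$. Besides $(\mathcal P)$ we assume only
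\begin{itemize}
\item[$(\mathcal Q)$] $q$ is continuous and $1<q^-\le q(x)\le p_s^*(x)$ for all $x\in\R^N$.
\end{itemize}
Let
\[
\CC=\{q=p_s^*\},\qquad P(x)=\sup_yp(x,y),\qquad \mathcal R=\{x\in\CC:P(x)=q(x)\}.
\]
The function $P$ is continuous. Put $S_q=\inf\{\|u\|:u\in W,\ \|u\|_{q(\cdot)}=1\}$. Using the truncations $\min\{(|u|-1/k)_+,k\}$, we see that $S_q>0$ if and only if $W\hookrightarrow L^{q(\cdot)}(\R^N)$.

Call a ball $B$ \emph{admissible} if $p_B^+<q_B^-$. Small balls around a point of $\CC$ are admissible. Let $\mathcal V_r(x)$ be the set of measurable $v$ that vanish outside $B_r(x)$ and satisfy $\int|v|^q=1$. For $x\in\CC$ and an admissible ball $B\ni x$, define $S(x)\in[0,\infty]$ by
\begin{equation}\label{S}
S(x)^{p(x)}=\lim_{r\to0}\ \inf_{v\in\mathcal V_r(x)}\E(v;B).
\end{equation}
Put $S=\infty$ outside $\CC$. This is a nonlocal version of the localized constant of \cite{FSS}. By Lemma~\ref{L.S} below, it does not depend on $B$, and the set $\{S>0\}$ is open.

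\begin{theorem}\label{T.ccp}
Assume $(\mathcal P)$ and $(\mathcal Q)$. Let $\{u_n\}$ be bounded in $L^{q(\cdot)}(\R^N)$, and suppose that
\begin{equation}\label{conv}
u_n\rightharpoonup u\ \text{ in }W,\qquad U(u_n)\wstar\mu,\qquad |u_n|^{q(x)}\wstar\nu\ \text{ as measures}.
\end{equation}
Then $\bar\mu=\mu-U(u)$ and $\bar\nu=\nu-|u|^{q(x)}$ are nonnegative, and
\begin{itemize}
\item[(a)] $\bar\nu$ is carried by $\{x\in\CC:P(x)\le q(x)\}$;
\item[(b)] the restriction of $\bar\nu$ to $\{S>0\}$ is purely atomic;
\item[(c)] $S(x)\,\bar\nu(\{x\})^{1/p_s^*(x)}\le\bar\mu(\{x\})^{1/p(x)}$ at every atom $x$ of $\bar\nu$.
\end{itemize}
Conversely, let $u\in W\cap L^{q(\cdot)}(\R^N)$, and let $\bar\mu,\bar\nu$ be finite nonnegative measures satisfying {\rm(a)--(c)} and $\bar\nu(\mathcal R)=0$. Then $(u,\bar\mu,\bar\nu)$ arises from such a sequence.
\end{theorem}

\begin{corollary}\label{C.lions}
Let $\{u_n\}$ be as in Theorem~\ref{T.ccp}. Assume either {\rm(i)} $(\mathcal H)$, or {\rm(ii)} $S_q>0$ and $\mathcal R=\emptyset$. Then there are at most countably many points $x_i\in\CC$ and numbers $\mu_i,\nu_i>0$ such that
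\[
\nu=|u|^{q(x)}+\sum_i\nu_i\delta_{x_i},\qquad \mu\ge U(u)+\sum_i\mu_i\delta_{x_i},\qquad S(x_i)\,\nu_i^{1/p_s^*(x_i)}\le\mu_i^{1/p(x_i)}.
\]
Here $S(x_i)\ge e^{-A}\Sigma(s,p(x_i))$ in case {\rm(i)}, and $S(x_i)\ge S_q$ in case {\rm(ii)}.
\end{corollary}

For the loss of mass at infinity, let $p_\infty^\pm$ be the upper and lower limits of $p(x,y)$ as $|x|,|y|\to\infty$, and $q_\infty^\pm$ those of $q(x)$. As in \cite{SS}, put
\[
S_\infty=\lim_{R\to\infty}\inf\{\|v\|:v\in W,\ v=0\text{ on }B_R,\ \|v\|_{q(\cdot)}=1\}\ge S_q.
\]

\begin{theorem}\label{T.inf}
Let $\{u_n\}$ be as in Theorem~\ref{T.ccp}, and set
\[
\mu_\infty=\lim_{R\to\infty}\limsup_{n\to\infty}\int_{B_R^c}U(u_n),\qquad \nu_\infty=\lim_{R\to\infty}\limsup_{n\to\infty}\int_{B_R^c}|u_n|^q.
\]
Then $\limsup M(u_n)=\mu(\R^N)+\mu_\infty$ and $\limsup\int|u_n|^q=\nu(\R^N)+\nu_\infty$. Moreover,
\begin{equation}\label{inf}
c\,\min\big\{\nu_\infty^{1/q_\infty^-},\nu_\infty^{1/q_\infty^+}\big\}\le\max\big\{\mu_\infty^{1/p_\infty^-},\mu_\infty^{1/p_\infty^+}\big\}
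\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(i)] with some $c>0$ independent of the sequence, if $(\mathcal H)$ holds and $q(x)\ge p(x)$;
\item[(ii)] with $c=S_\infty$, if $P(x)\le\max\{p(x),q(x)\}$ for large $|x|$.
\end{itemize}
The constant in {\rm(ii)} is optimal when $p_\infty^-=p_\infty^+$ and $q_\infty^-=q_\infty^+$.
\end{theorem}

Under the hypotheses of \cite[Theorems 4.1 and 4.2]{HK} one has $P(x)=p(x)$. Those theorems are therefore contained in case (ii) of the last two statements.

To estimate $S$ at $x_0\in\CC$, define
\[
\kappa(x_0)=\lim_{\rho\to0}\ \sup_{B=B_R(z)\subset B_\rho(x_0)}\Big(\frac N{p_B^-}-s-\frac N{q_B^+}\Big)\log\frac1R\ \in[0,\infty].
\]
Condition $(\mathcal H)$ gives $\kappa\le A$. If $p$ has modulus of continuity $o(\ell)$ near $(x_0,x_0)$, then $\kappa(x_0)=0$.

\begin{theorem}\label{T.S}
Assume $(\mathcal P)$ and $(\mathcal Q)$, and let $x_0\in\CC$.
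\begin{itemize}
\item[(i)] $S(x_0)\ge e^{-\kappa(x_0)}\,\Sigma(s,p(x_0))$.
\item[(ii)] If $p$ and $q$ have modulus of continuity $o(\ell)$ near $(x_0,x_0)$ and $x_0$ respectively, then $S(x_0)=\Sigma(s,p(x_0))$.
\item[(iii)] If $p$ is log-H\"older near $(x_0,x_0)$, then $S(x_0)=\infty$ if and only if
\begin{equation}\label{van}
\lim_{(z,r)\to(x_0,0)}\ \fint_{B_r(z)}r^{\,p_s^*(x)-q(x)}\dd x=0.
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}\label{C.comp}
Let $p$ be log-H\"older, let $q(x)\ge p(x)$, and let $P<q$ on $\CC$. Then the embedding $W\hookrightarrow L^{q(\cdot)}_{\rm loc}(\R^N)$ is compact if and only if \eqref{van} holds at every $x_0\in\CC$.
\end{corollary}

The next result answers question (1) in the introduction of \cite{FSS}. There the equality was proved when the exponents have local extrema at $x_0$.

\begin{corollary}\label{C.first}
Let $p(x)$ and $q(x)$ have modulus of continuity $o(\ell)$ near $x_0$. Suppose that $1<p_0:=p(x_0)<N$ and $q(x_0)=q_0:=Np_0/(N-p_0)$. Then
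\[
\lim_{r\to0}\ \inf_{0\neq v\in C_c^\infty(B_r(x_0))}\frac{\|\nabla v\|_{p(\cdot)}}{\|v\|_{q(\cdot)}}=\inf_{0\ne v\in C_c^\infty(\R^N)}\frac{\|\nabla v\|_{p_0}}{\|v\|_{q_0}}.
\]
\end{corollary}

The following examples show that these results are sharp.

\begin{example}\label{ex}
Let $\omega$ be continuous, nondecreasing and subadditive, with $\omega(0)=0$. Put $c_\omega=\limsup_{r\to0}\omega(r)\log(1/r)$. For $1<p_0<N/s$ let
\[
p(x,y)=p_0-\min\Big\{\omega(|x-y|),\frac{p_0-1}2\Big\},\qquad q\equiv q_0=\frac{Np_0}{N-sp_0}.
\]

(a) We have $\kappa\equiv Nc_\omega/p_0^2$ and $S\equiv e^{-\kappa}\Sigma(s,p_0)$. So Theorem~\ref{T.S}(i) is sharp for every value of $\kappa$. If $c_\omega=\infty$, then $W\not\hookrightarrow L^{p_s^*}$. Hence \emph{the critical embedding holds for all exponents with modulus of continuity $\omega$ if and only if $c_\omega<\infty$.}

(b) Let $c_\omega=\infty$ and $p_0<N/(2s)$, so that $q_0<N/s$. Change $p$ on $\{|x-y|>1\}$, preserving $(\mathcal P)$, so that $p\le q_0$ everywhere and $p=q_0$ for $|x-y|\ge2$. Then $W\hookrightarrow L^{q_0}(\R^N)$, but every finite nonnegative measure occurs as $\bar\nu$. So the assumption $\mathcal R=\emptyset$ cannot be removed from Corollary~\ref{C.lions}(ii).
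\end{example}

\subsection{Auxiliary lemmas and proofs}

\begin{lemma}\label{L.S}
The limit \eqref{S} does not depend on $B$, and $\{S>0\}$ is open. If $x\in\CC$ and $P(x)<q(x)$, then $S(x)\ge S_q$. If also $S(x)<\infty$, there are $v_n\in W$ with $v_n\to0$ in $L^{p(\cdot)}$ such that, for every $c>0$,
\begin{equation}\label{bub}
U(cv_n)\to(cS(x))^{p(x)}\delta_x\quad\text{and}\quad|cv_n|^q\to c^{q(x)}\delta_x\quad\text{narrowly}.
\end{equation}
\end{lemma}

The second lemma is a form of Maz'ya's truncation method \cite{Ma} that loses almost no mass.

\begin{lemma}\label{L.slice}
For $\eta\in(0,1/2)$ there is $\Lambda=\Lambda(\eta)>2$ with the following property. Let $t\ge1$ be a bounded measurable exponent, and let $u\ge0$ satisfy $\int u^{t}=1$. Then there are levels $T_k=T_0\Lambda^k$, $k\in\mathbb Z$, such that the slices $u^{(k)}=\min\{(u-T_k)_+,T_{k+1}-T_k\}$ satisfy
\[
\sum_k\int (u^{(k)})^{t}\ge(1-\eta)^{1+t^+},\qquad \sum_k|u^{(k)}(x)-u^{(k)}(y)|^a\le|u(x)-u(y)|^a\quad(a\ge1).
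\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L.S}]
Let $G$ be an admissible ball containing $x$. If $P(x)<q(x)$, we also allow $G=\R^N$. For each small $\delta>0$ there is $t<q^-_{B_\delta(x)}$ with $p\le t$ on $B_\delta(x)\times G$. For $r<\delta/2$ and $v\in\mathcal V_r(x)$,
\[
\E(v;G)=\E(v;B_\delta(x))+2\int_{B_r(x)}D_{G\setminus B_\delta(x)}v .
\]
The last term and $\int|v|^{p(\cdot)}$ are both at most $C_\delta\int_{B_r(x)}(1+|v|^t)$. By H\"older's inequality this tends to $0$ as $r\to0$, uniformly in $v$. This proves the independence of $B$.

If $S(x)>0$, the infimum in \eqref{S} is positive for some small $r$. It bounds $S(x')^{p(x')}$ from below for $x'\in\CC\cap B_r(x)$. Since $\CC$ is closed, $\{S>0\}$ is open.

Now let $P(x)<q(x)$ and $S(x)<\infty$. Choose $v_n\in\mathcal V_{1/n}(x)$ with $\E(v_n;B)\to S(x)^{p(x)}$. The estimate with $G=\R^N$ shows that, up to $o(1)$, all of $M(v_n)$ comes from $B_\delta(x)\times B_\delta(x)$, for each small $\delta$. By continuity of the exponents, \eqref{bub} follows. In particular $\|v_n\|\to S(x)$, so $S(x)\ge S_q$.
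\end{proof}

\begin{proof}[Proof of Lemma~\ref{L.slice}]
Take an integer $m\ge1/\eta$ and put $\Lambda=\eta^{-m}$. The sets
\[
\bigcup_{k\in\mathbb Z}\{\eta^{-j}\Lambda^k<u\le\eta^{-j-1}\Lambda^k\},\qquad j=0,\dots,m-1,
\]
are disjoint. So on one of them the integral of $u^t$ is at most $\eta$. For this $j$ put $T_0=\eta^{-j}$. At every other point where $u>0$, there is $k$ with $T_k/\eta<u\le T_{k+1}$, and there $u^{(k)}\ge(1-\eta)u$. This proves the first inequality. The second holds because the differences $u^{(k)}(x)-u^{(k)}(y)$ have a common sign and add up to $u(x)-u(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.ccp}]
Put $v_n=u_n-u$. By Proposition~\ref{P.sub}, $v_n\to0$ in $L^1_{\rm loc}$, so every subsequence has an a.e.\ convergent subsequence. Apply Proposition~\ref{P.BL} to $u_n$, and to $(u_n(x)-u_n(y))/|x-y|^s$ with the measure $|x-y|^{-N}\dd x\dd y$. We get
\begin{equation}\label{BL}
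U(u_n)-U(v_n)-U(u)\to0,\qquad|u_n|^q-|v_n|^q-|u|^q\to0\qquad\text{in }L^1(\R^N).
\end{equation}
Hence $U(v_n)\wstar\bar\mu\ge0$ and $|v_n|^q\wstar\bar\nu\ge0$.

\emph{Proof of} (a). By Proposition~\ref{P.sub}, $\bar\nu$ vanishes outside $\CC$. If $P(x)>q(x)$, there are balls $B\ni x$ and $B'$ and a number $t>q_B^+$ such that $p\ge t$ on $B\times B'$. Then $\int_B\int_{B'}|v_n(y)-v_n(z)|^t\dd z\dd y$ is bounded. The means of $v_n$ over $B'$ are bounded, so Jensen's inequality shows that $v_n$ is bounded in $L^t(B)$. By Vitali's theorem $\int_B|v_n|^q\to0$, so $\bar\nu(B)=0$.

\emph{Proof of} (b) \emph{and} (c). Let $x\in\CC$ and $0<k<S(x)^{p(x)}$. Let $B=B_\rho(x)$ be admissible, and put
\[
\Psi(m)=\min\big\{m^{p_B^-/q_B^+},\,m^{p_B^+/q_B^-}\big\}.
\]
Both exponents are less than $1$. By \eqref{S} and \eqref{nm}, there is $r<\rho$ such that
\[
k\,\Psi\Big(\int|v|^q\Big)\le\E(v;B)\qquad\text{for all $v\in L^{q(\cdot)}$ vanishing outside }B_r(x).
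\]
Let $\phi\in C_c^\infty(B_r(x))$ with $0\le\phi\le1$. From
\[
|(\phi v_n)(y)-(\phi v_n)(z)|\le\phi(y)|v_n(y)-v_n(z)|+C|y-z||v_n(z)|
\]
we obtain
\[
\E(\phi v_n;B)\le(1+\e)\int\phi\,U(v_n)+C_{\e,\phi}\int_B\big(|v_n|+|v_n|^{p_B^+}\big).
\]
The last integral tends to $0$, since $p_B^+<q_B^-$. Thus $k\Psi(\int\phi^q\dd\bar\nu)\le\int\phi\dd\bar\mu$. By regularity of the measures,
\begin{equation}\label{rev}
k\,\Psi(\bar\nu(E))\le\bar\mu(E)\qquad\text{for all Borel sets }E\subset B_r(x).
\end{equation}
Let $m$ be the mass of the nonatomic part of $\bar\nu$ in $B_r(x)$. For each $j$ there are $j$ disjoint subsets of $B_r(x)$ of $\bar\nu$-measure $m/j$. So $kj\Psi(m/j)\le\bar\mu(\R^N)$ for all $j$, which forces $m=0$. This proves (b). For (c), take $E=\{x\}$ in \eqref{rev}, and let $\rho\to0$ and $k\to S(x)^{p(x)}$.

\emph{The converse.} Let $\mathcal D$ be the set of pairs of finite measures that are narrow limits of $(U(v_n),|v_n|^q)$ for some $v_n\in W\cap L^{q(\cdot)}$ with $v_n\to0$ in $L^{p(\cdot)}$. Such a sequence is bounded in $W$, so it tends weakly to $0$. By \eqref{BL} applied to $u+v_n$, it suffices to show that $(\bar\mu,\bar\nu)\in\mathcal D$.

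A diagonal argument shows that $\mathcal D$ is narrowly closed. It is also closed under addition. Indeed, if $v_n$ and $w_n$ generate two pairs, then by \eqref{BL} the sequence $v_n+w_{j(n)}$ generates their sum when $j(n)$ grows fast enough.

Next, $(m\delta_x,0)\in\mathcal D$ for all $x$ and all $m>0$. To see this, take a nonzero $\psi_n\in C_c^\infty(B_{1/n}(x))$ with $|\psi_n|\le1$. The functions $\psi_n(y)\sin(jy_1)$, $j\in\mathbb N$, are not precompact in $L^1$, so they are unbounded in $W$. Multiplying one of them by a factor in $(0,1]$, we get $w_n$ with $M(w_n)=m$. Since $\int_{B_\delta(x)^c}U(w_n)\le C_\delta|B_{1/n}|$ for large $n$, the claim follows. Finite sums of point masses are narrowly dense, so $(\alpha,0)\in\mathcal D$ for every finite $\alpha\ge0$.

By (a) and $\bar\nu(\mathcal R)=0$, the measure $\bar\nu$ is carried by $\CC\cap\{P<q\}$. By (b) and (c), $\bar\nu=\beta+\sum_i\nu_i\delta_{x_i}$, where $\beta$ is carried by $Z=\{S=0,\ P<q\}$ and $0<S(x_i)<\infty$. By \eqref{bub}, $(0,m\delta_x)\in\mathcal D$ for $x\in Z$, and hence $(0,\beta)\in\mathcal D$. Again by \eqref{bub}, $(m_i\delta_{x_i},\nu_i\delta_{x_i})\in\mathcal D$, where $m_i=S(x_i)^{p(x_i)}\nu_i^{p(x_i)/q(x_i)}$. Finally, $\alpha=\bar\mu-\sum_im_i\delta_{x_i}$ is nonnegative by (c). Adding all these pairs gives $(\bar\mu,\bar\nu)\in\mathcal D$.
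\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.inf}]
Let $\phi_R$ be Lipschitz, with $0\le\phi_R\le1$, $\phi_R=0$ on $B_R$ and $\phi_R=1$ on $B_{2R}^c$. The two identities follow by testing \eqref{conv} with $1-\phi_R$ and letting $R\to\infty$.

(i) The sets $\Omega_R=\{|x|>R\}$ satisfy the density condition of Theorem~\ref{T.emb} with $c_0=|B_1|/2$. So $\|u_n\|_{L^{q(\cdot)}(\Omega_R)}\le C\|u_n\|_{s,p,\Omega_R}$, with $C$ independent of $R$. Also $M_{\Omega_R}(u_n)\le\int_{\Omega_R}U(u_n)$. Apply \eqref{nm} on $\Omega_R$, and let $n\to\infty$ and then $R\to\infty$.

(ii) By \eqref{BL}, $\mu_\infty$ and $\nu_\infty$ do not change when $u_n$ is replaced by $v_n=u_n-u$. For large $R$ put $w_n=\phi_Rv_n$ and $g_n=1+|v_n|^{p(x)}+|v_n|^{q(x)}$. The hypothesis gives
\begin{equation}\label{gn}
|v_n(x)|^t\le g_n(x)\qquad\text{for }|x|\ge R,\quad 0\le t\le P(x).
\end{equation}
We claim that, with $C$ depending only on $p^+$,
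\begin{equation}\label{cut}
\limsup_{n\to\infty}\int_{B_{2R}}U(w_n)\le C\bar\mu(B_R^c).
\end{equation}
First, $\int_{B_{2R}}|w_n|^{p(x)}\to0$. Let $L\ge4R$. For $x\in B_{2R}$ and $|y|\ge L$, \eqref{gn} bounds the integrand of $D_{\R^N}w_n(x)$ by $C(g_n(x)+g_n(y))|y|^{-N-s}$. These pairs contribute at most $C_RL^{-s}$.

For pairs in $B_L\times B_L$ the integrand vanishes unless one point lies outside $B_R$. By symmetry we may call this point $x$. We have
\[
|w_n(x)-w_n(y)|\le|v_n(x)-v_n(y)|+C_R|x-y|\min\{|v_n(x)|,|v_n(y)|\}.
\]
The first term contributes at most $C\int_{B_L\setminus B_R}U(v_n)$, whose upper limit is at most $C\bar\mu(B_R^c)$. By \eqref{gn}, the $p(x,y)$-th power of the minimum is at most $g_n(x)\min\{1,|v_n(y)|\}$. Splitting at $|x-y|=\delta$, we see that the second term contributes at most
\[
C_{R,L}\,\delta^{1-s}+C_{R,L,\delta}\|v_n\|_{L^1(B_L)}.
\]
These estimates show that $w_n\in W$. Letting $n\to\infty$, $\delta\to0$ and $L\to\infty$ proves \eqref{cut}.

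Let $\lambda$ exceed the right side of \eqref{inf}. Since
\[
M(w_n/\lambda)\le M_{B_{2R}^c}(v_n/\lambda)+2\int_{B_{2R}}U(w_n/\lambda),
\]
\eqref{cut} gives $\limsup_R\limsup_nM(w_n/\lambda)\le\mu_\infty\max\{\lambda^{-p_\infty^-},\lambda^{-p_\infty^+}\}<1$. So $\limsup_n\|w_n\|\le\lambda$ for large $R$. By \eqref{nm}, $\liminf_R\limsup_n\|w_n\|_{q(\cdot)}$ is at least the minimum in \eqref{inf}. As $w_n=0$ on $B_R$, we obtain \eqref{inf} with $c=S_\infty$.

For optimality, note that translates of a fixed test function give $S_\infty<\infty$. Take $u_n$ vanishing on $B_n$, with $\int|u_n|^q=1$ and $\|u_n\|\to S_\infty$. The estimate for $|y|\ge L$ above, with $L=n$, shows that $\int_{B_R}U(u_n)\to0$ for each $R$. Hence $M(u_n)=M_{B_R^c}(u_n)+o(1)$. It follows that $\nu_\infty=1$ and $\mu_\infty\le S_\infty^{p_\infty^+}$, so equality holds in \eqref{inf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.S}\,{\rm(i)}]
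A function supported near $x_0$ may concentrate at many points and scales, so the exponents cannot be frozen on its whole support. We freeze them separately for each slice, on balls whose radius depends on the height of the slice.

Write $p_0=p(x_0)$, $q_0=q(x_0)$ and $\kappa=\kappa(x_0)$. We may assume $\kappa<\infty$.

\emph{Step 1: parameters.} Fix $\eta\in(0,1/2)$, let $\Lambda=\Lambda(\eta)$, and put
\[
\Gamma=\exp\frac{(1+\eta)^2(\kappa+2\eta)}{1-\eta},\qquad\Theta=(1+\eta)^2\Big(\frac\Gamma{\Sigma(s,p_0)}\Big)^{p_0}.
\]
Choose $\rho<1/2$ so small that $G=B_\rho(x_0)$ is admissible, that $q_G^+\le(1+\eta)q_0$, and that
\[
\gamma:=p_G^+\Big(1+\frac{(1-\eta)sq_0}N\Big)<q_G^-.
\]
This is possible because $p_0(1+sq_0/N)=q_0$. To a ball $B=B_R(z)\subset G$ we attach the constants
\[
a=p_B^-,\qquad\sigma=s-\frac\eta{\log(1/R)},\qquad b=\frac{Na}{N-\sigma a}.
\]
By the definition of $\kappa$ and by Proposition~\ref{P.lsc}, we can decrease $\rho$ so that for all such balls
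\begin{equation}\label{par}
\sigma\ge\frac s2,\qquad\frac Nb-\frac N{q_B^+}\le\frac{\kappa+2\eta}{\log(1/R)},\qquad(1+\eta)\Big(\frac\Gamma{\Sigma(\sigma,a)}\Big)^a\le\Theta.
\end{equation}
Let $H$ be so large that $H^\eta\ge\Lambda$ and $H^{-(1-\eta)q_0/N}\le\rho/4$. Let $r\le\rho/4$ and $u\in\mathcal V_r(x_0)$. Replacing $u$ by $|u|$ does not increase $\E$, so we assume $u\ge0$. Apply Lemma~\ref{L.slice} with $t=q$. Below, $C$ may depend on $\eta$ and $\rho$, but not on $H,r,u,k,z$.

\emph{Step 2: one slice on one ball.} Let $T=T_k\ge H$, $v=u^{(k)}$ and $R=T^{-(1-\eta)q_0/N}$. For $z\in B_{\rho/2}(x_0)$ put $B=B_R(z)\subset G$ and $B'=B_{(1-\eta)R}(z)$. We claim that
\begin{equation}\label{one}
\int_{B'}v^q\le\Theta\,\E(v;B)+CT^\gamma\,|B\cap\{u>T\}|.
\end{equation}
For $x\in B$, \eqref{par} gives
\[
q(x)-b=\frac{b\,q(x)}N\Big(\frac Nb-\frac N{q(x)}\Big)\le\frac{b(1+\eta)(\kappa+2\eta)}{(1-\eta)\log T}.
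\]
Since $v\le\Lambda T\le T^{1+\eta}$, it follows that $v^q\le\Gamma^bv^b$ on $B\cap\{v\ge1\}$. Take $\phi$ with values in $[0,1]$ and Lipschitz constant $1/(\eta R)$, equal to $1$ on $B'$ and to $0$ outside $B$. The number $m=\int_{B'\cap\{v\ge1\}}v^q$ is at most $1$. By Proposition~\ref{P.sob},
\begin{equation}\label{one1}
m\le m^{a/b}\le\Gamma^a\|\phi v\|_b^a\le\Big(\frac\Gamma{\Sigma(\sigma,a)}\Big)^a[\phi v]_{\sigma,a}^a.
\end{equation}
For $x,y\in B$,
\[
|(\phi v)(x)-(\phi v)(y)|\le|v(x)-v(y)|+v(x)|\phi(x)-\phi(y)|.
\]
For $x\in B$ and $y\notin B$, the left side equals the last term. Also
\[
\int_{\R^N}\frac{|\phi(x)-\phi(y)|^a}{|x-y|^{N+\sigma a}}\dd y\le CR^{-\sigma a}\le CR^{-sa}.
\]
Therefore
\begin{equation}\label{one2}
[\phi v]_{\sigma,a}^a\le(1+\eta)[v]_{\sigma,a,B}^a+CR^{-sa}\int_Bv^a.
\end{equation}
The integrand of $[v]_{\sigma,a,B}^a$ is $Q^a|x-y|^{(s-\sigma)a-N}$, where $Q=|v(x)-v(y)|/|x-y|^s$. Where $Q\ge1$, it is at most $Q^{p(x,y)}|x-y|^{-N}$. Where $0<Q<1$, it is at most $|x-y|^{s-\sigma-N}$, and one of $x,y$ lies in $\{u>T\}$. Thus
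\begin{equation}\label{one3}
[v]_{\sigma,a,B}^a\le\E(v;B)+\frac C{s-\sigma}\,|B\cap\{u>T\}|.
\end{equation}
Finally, $R^{-sa}v^a\le CT^\gamma$, $(s-\sigma)^{-1}\le C\log T$, and $\int_{B\cap\{v<1\}}v^q\le|B\cap\{u>T\}|$. With \eqref{par} and \eqref{one1}--\eqref{one3}, this proves \eqref{one}.

\emph{Step 3: summation.} Integrate \eqref{one} over $z\in B_{\rho/2}(x_0)$. Each point of $B_r(x_0)$ lies in $B'$ for a set of $z$ of measure $(1-\eta)^N|B_R|$. Each point, and each pair of points, lies in $B$ for a set of $z$ of measure at most $|B_R|$. Since $|\{u>T\}|\le T^{-q_G^-}$, we get
\[
(1-\eta)^N\int(u^{(k)})^q\le\Theta\,\E(u^{(k)};G)+CT_k^{\gamma-q_G^-}\qquad\text{whenever }T_k\ge H.
\]
The slices with $T_k<H$ have sum at most $\Lambda H$ and vanish outside $B_r(x_0)$. Summing over $k$ and using Lemma~\ref{L.slice}, we find
\[
(1-\eta)^N\Big((1-\eta)^{1+q^+}-(\Lambda H)^{q^+}|B_r|\Big)\le\Theta\,\E(u;G)+CH^{\gamma-q_G^-}.
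\]
Take the infimum over $u$, then let $r\to0$ and $H\to\infty$. This gives $(1-\eta)^{N+1+q^+}\le\Theta S(x_0)^{p_0}$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.S}\,{\rm(ii)} and {\rm(iii)}]
For $\varphi\in C_c^\infty(\R^N)$ put
\[
\varphi_{z,r}(x)=r^{s-N/p(z)}\varphi\Big(\frac{x-z}r\Big),\qquad\Phi(\xi,\zeta)=\frac{|\varphi(\xi)-\varphi(\zeta)|}{|\xi-\zeta|^s}.
\]
With $\hat p=p(z+r\xi,z+r\zeta)$, a change of variables gives
\begin{equation}\label{scale}
\E(\varphi_{z,r};B)=\iint_{\{z+r\xi,\ z+r\zeta\in B\}}r^{N(1-\hat p/p(z))}\,\Phi^{\hat p}\,\frac{\mathrm d\xi\dd\zeta}{|\xi-\zeta|^N}.
\end{equation}
Here $\Phi^{\hat p}\le C\Phi$, and $\Phi|\xi-\zeta|^{-N}$ is integrable. Let $B$ be a small admissible ball centered at $x_0$, and let $z\in B$. The region $\max\{|\xi|,|\zeta|\}>r^{-1/2}$ contributes at most $Cr^{s/2+N(1-p_B^+/p_B^-)}$. This tends to $0$ with $r$ if $B$ is small enough. In the remaining region both points are within $\sqrt r$ of $z$. So the weight $r^{N(1-\hat p/p(z))}$ is bounded there if $p$ is log-H\"older, and tends uniformly to $1$ if $p$ has modulus $o(\ell)$.

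(ii) Dominated convergence gives $\E(\varphi_{x_0,r};B)\to[\varphi]_{s,p_0}^{p_0}$ and, in the same way, $\int|\varphi_{x_0,r}|^q\to\|\varphi\|_{q_0}^{q_0}$. Hence $S(x_0)\le\Sigma(s,p_0)$. The reverse inequality is (i) with $\kappa=0$.

(iii) Take $\varphi=1$ on $B_1$. By log-H\"older continuity and Jensen's inequality,
\[
\int|\varphi_{z,r}|^q\ge c\fint_{B_r(z)}r^{N(p_s^*-q)/p_s^*(z)}\ge c\Big(\fint_{B_r(z)}r^{\,p_s^*-q}\Big)^N,
\]
while $\E(\varphi_{z,r};B)$ stays bounded. So $S(x_0)<\infty$ if \eqref{van} fails.

Conversely, assume \eqref{van} and suppose that $S(x_0)<\infty$. Then for all large $n$ there is $0\le u\in\mathcal V_{1/n}(x_0)$ with $\E(u;B)\le C$. Theorem~\ref{T.emb} on $B$ gives $\int u^{p_s^*}\le C$. Fix $\tau\in(0,1)$ and a large integer $k_0$.

For $k\ge k_0$ put $E_k=\{u>2^{k-1}\}$. If $2^k<u(x)\le2^{k+1}$, put $r=r(x)=2^{-kp_s^*(x)/N}$. By log-H\"older continuity, both $2^{kp_s^*(y)}$ and $(2^kr^{-s})^{p(x,y)}$ are comparable to $r^{-N}$ for $y\in B_{5r}(x)\subset B$. Call $x$ \emph{thin} if $|E_k\cap B_r(x)|\le\frac12|B_{\tau r}|$, and \emph{thick} otherwise.

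If $x$ is thin, then $u\le2^{k-1}$ on at least half of $B_{\tau r}(x)$. Hence
\[
D_Bu(x)\ge c\tau^{-s}r^{-N}\ge c\tau^{-s}u(x)^{q(x)}.
\]
So the thin points contribute at most $C\tau^s$ to $\int u^q$.

For each $k$, the Vitali covering lemma gives disjoint balls $B_{r(x)}(x)$, centered at thick points of level $k$, whose fivefold dilates cover all such points. Each ball satisfies $\int_{E_k\cap B_r(x)}2^{kp_s^*}\ge c\tau^N$. Since $\sum_{k\ge k_0}\int_{E_k}2^{kp_s^*}\le C\int u^{p_s^*}\le C$, there are at most $C\tau^{-N}$ balls over all levels together. Let $\beta=\min\{1,N/\sup p_s^*\}$, so that $2^{-k}\le(5r)^\beta$. The points of level $k$ in one dilate contribute at most
\[
\int_{B_{5r}(x)}2^{(k+1)q}\le C\fint_{B_{5r}(x)}2^{-k(p_s^*-q)}\le C\Big(\fint_{B_{5r}(x)}(5r)^{p_s^*-q}\Big)^\beta\le\e(n,k_0).
\]
By \eqref{van}, $\e(n,k_0)\to0$ as $n,k_0\to\infty$. Altogether,
\[
1=\int u^q\le2^{k_0q^+}|B_{1/n}|+C\tau^s+C\tau^{-N}\e(n,k_0).
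\]
Letting $n\to\infty$, then $k_0\to\infty$, then $\tau\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{C.lions} and~\ref{C.comp}]
Under $(\mathcal H)$, Theorem~\ref{T.S}(i) gives $S(x)\ge e^{-A}\Sigma(s,p(x))>0$ on $\CC$. If $\mathcal R=\emptyset$, then $\bar\nu$ is carried by $\CC\cap\{P<q\}$, and $S\ge S_q$ there by Lemma~\ref{L.S}. In both cases Corollary~\ref{C.lions} follows from Theorem~\ref{T.ccp}.

In Corollary~\ref{C.comp}, bounded sequences of $W$ are bounded in $L^{q(\cdot)}$ by Theorem~\ref{T.emb}. Compactness therefore means that $\bar\nu=0$ for every sequence satisfying \eqref{conv}. By Theorem~\ref{T.ccp} and \eqref{bub}, this is equivalent to $S\equiv\infty$. Now apply Theorem~\ref{T.S}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.first}]
The inequality $\le$ follows by testing with $r^{1-N/p_0}\varphi((x-x_0)/r)$, as in \cite[Section 4.1]{FSS}. For $\ge$, run the proof of Theorem~\ref{T.S}(i) for Lipschitz $u$, with $\sigma=s=1$, $\kappa=0$, and
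\[
\E(v;B)=\int_B|\nabla v|^{p(x)},\qquad[v]_{1,a,B}^a=\int_B|\nabla v|^a.
\]
Only four points need a new justification. The best constant $\Sigma(1,a)$ is continuous in $a$ by Talenti's formula \cite{Ta}, which replaces Proposition~\ref{P.lsc}. Inequality \eqref{one2} follows from the product rule. Inequality \eqref{one3} is replaced by
\[
\int_B|\nabla v|^a\le\E(v;B)+|B\cap\{u>T\}|,
\]
which holds because $\nabla v=0$ a.e.\ on $\{u\le T\}$. Lastly, $\sum_k|\nabla u^{(k)}|^{p(x)}=|\nabla u|^{p(x)}$ a.e.

Step 3 now gives $\int|\nabla u|^{p(x)}\ge\Sigma(1,p_0)^{p_0}-o(1)$ as $r\to0$, uniformly for Lipschitz $u\in\mathcal V_r(x_0)$. Apply \eqref{nm} on $B_r(x_0)$.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex}]
(a) For small balls $B$ of radius $R$ we have $p_B^-=p_0-\omega(2R)$, which gives the value of $\kappa$. Choose $t_j\to0$ with $\omega(t_j)\log(1/t_j)\to c_\omega$, and put $r_j=t_j\log(1/t_j)$. Use \eqref{scale} with $B=\R^N$ and $r=r_j$. The weight is at most $1$. For fixed $\xi\ne\zeta$ we have $r_j|\xi-\zeta|\ge t_j$ eventually, so the upper limit of the weight is at most $e^{-Nc_\omega/p_0}$. By the reverse Fatou lemma,
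\begin{equation}\label{exa}
\limsup_{j\to\infty}\E(\varphi_{z,r_j};\R^N)\le e^{-Nc_\omega/p_0}[\varphi]_{s,p_0}^{p_0},\qquad\text{while}\quad\|\varphi_{z,r_j}\|_{q_0}=\|\varphi\|_{q_0}.
\end{equation}
Thus $S\le e^{-\kappa}\Sigma(s,p_0)$, and Theorem~\ref{T.S}(i) gives equality. Since $P=p_0<q_0$, Lemma~\ref{L.S} gives $S_q\le S=0$ when $c_\omega=\infty$.

(b) If $M(u)\le1$, then $|\{|u|>1\}|\le1$. Integrating over an annulus $\{2\le|y-x|\le R\}$ of measure $2$, we get $D_{\R^N}u(x)\ge c|u(x)|^{q_0}$ wherever $|u(x)|\ge2$. Hence $\int|u|^{q_0}\le C$, which is the embedding.

Now let $\|\varphi\|_{q_0}=1$. For finitely many distinct points $x_i$ and masses $m_i$, put $u_j=\sum_im_i^{1/q_0}\varphi_{x_i,r_j}$. Then $u_j\to0$ in $L^{p_0}$ and $|u_j|^{q_0}\to\sum_im_i\delta_{x_i}$ narrowly. By \eqref{exa}, the pairs with $|x-y|\le1$ contribute $o(1)$ to $M(u_j)$. The other pairs contribute at most
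\[
C\int_{\{u_j\ne0\}}(1+|u_j|^{q_0})=C\sum_im_i+o(1),
\]
with $C$ independent of the points and masses. A diagonal argument yields every finite nonnegative measure.
\end{proof}

\section{Application}\label{S5}

\subsection{Multiplicity of solutions}
Put $F(x,t)=\int_0^tf(x,\tau)\dd\tau$. By a solution of \eqref{eq} we mean a critical point in $W$ of
\[
J_\lambda(u)=\iint\frac{|u(x)-u(y)|^{p(x,y)}}{p(x,y)|x-y|^{N+sp(x,y)}}+\int\frac{|u|^{p(x)}}{p(x)}-\int F(x,u)-\lambda\int\frac{|u|^{q(x)}}{q(x)}.
\]
The following conditions on $f$ are implied by those of \cite[Theorem 5.1]{HK}.
\begin{itemize}
\item[$(\mathcal F1)$] $f$ is a Carath\'eodory function, odd in $t$.
\item[$(\mathcal F2)$] $|f(x,t)|\le\sum_{j=1}^ma_j(x)|t|^{r_j(x)-1}$, where $r_j$ is continuous, $r_j^->1$, $\inf(q-r_j)>0$ and $0\le a_j\in L^{q(\cdot)/(q(\cdot)-r_j(\cdot))}(\R^N)$.
\item[$(\mathcal F3)$] For some ball $B$ and some positive $a\in L^1(B)$, we have $F(x,t)/(a(x)|t|^{p^+})\to\infty$ as $|t|\to\infty$, uniformly for a.e.\ $x\in B$.
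\item[$(\mathcal F4)$] $\alpha F(x,t)-f(x,t)t\le g(x)$ for some $\alpha\in[p^+,q^-)$ and $0\le g\in L^1(\R^N)$.
\end{itemize}

\begin{theorem}\label{T.app}
Assume $(\mathcal P)$, $(\mathcal Q)$, $p^+<q^-$ and $(\mathcal F1)$--$(\mathcal F4)$. Assume also that $S_q>0$, which is the case if $p$ is log-H\"older. Then for each $k\in\mathbb N$ there is $\lambda_k>0$ such that \eqref{eq} has at least $k$ pairs of nontrivial solutions for all $\lambda\in(0,\lambda_k)$.
\end{theorem}

In contrast with \cite{HK}, $p$ need not be constant near the diagonal, and the exponents need not have limits at infinity.

\subsection{Proof of Theorem~\ref{T.app}}
We follow the variational scheme of \cite{HK}. For compactness, the embedding and the splitting \eqref{BL} turn out to be enough.

\begin{lemma}[{\cite{AR}; see \cite[Lemma 5.2]{HK}}]\label{L.AR}
Let $W=V\oplus X$, and let $\widetilde E$ be a subspace with $\dim V<\dim\widetilde E<\infty$. Let $J\in C^1(W)$ be even, with $J(0)=0$. Suppose that $J$ has a positive lower bound on a sphere of $X$ centered at $0$, that $\{u\in\widetilde E:J(u)\ge0\}$ is bounded, and that $J$ satisfies $({\rm PS})_c$ for $0\le c\le\sup_{\widetilde E}J$. Then $J$ has at least $\dim\widetilde E-\dim V$ pairs of nontrivial critical points.
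\end{lemma}

Since $S_q>0$, condition $(\mathcal F2)$ gives $J_\lambda\in C^1(W)$. By Young's inequality, for each $\e>0$ there is $g_\e\in L^1(\R^N)$ with
\begin{equation}\label{young}
|F(x,t)|+|f(x,t)\tau|\le\e\big(|t|^{q(x)}+|\tau|^{q(x)}\big)+g_\e(x).
\end{equation}
Apply dominated convergence to the excess over the $\e$-term, along a.e.\ convergent subsequences. This shows that $u_n\rightharpoonup u$ in $W$ implies
\begin{equation}\label{wc}
\int F(x,u_n)\to\int F(x,u),\qquad\int f(x,u_n)(u_n-u)\to0.
\end{equation}

\begin{lemma}\label{L.PS}
For each $L\ge0$ there is $\lambda(L)>0$ such that $J_\lambda$ satisfies $({\rm PS})_c$ for all $c\le L$ and $0<\lambda<\lambda(L)$.
\end{lemma}

\begin{proof}
Let $\{u_n\}$ be a $({\rm PS})_c$ sequence. Computing $J_\lambda(u_n)-\alpha^{-1}\langle J_\lambda'(u_n),u_n\rangle$ and using $(\mathcal F4)$, we get
\begin{equation}\label{lev}
\lambda\Big(\frac1\alpha-\frac1{q^-}\Big)\int|u_n|^q\le L+\frac{\|g\|_1}\alpha+o(1)(1+\|u_n\|).
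\end{equation}
By \eqref{young}, $M(u_n)\le C_\lambda(1+\int|u_n|^q)$. Since $p^->1$, the sequence is bounded. Pass to a subsequence such that $u_n\rightharpoonup u$, $u_n\to u$ a.e., and $\int|v_n|^q\to m$, where $v_n=u_n-u$.

Bounded a.e.\ convergent sequences converge weakly in a reflexive Lebesgue space. Hence $\langle J_\lambda'(u_n),u_n-u\rangle\to0$ and \eqref{wc} give
\[
M(u_n)-M(u)-\lambda\int\big(|u_n|^q-|u|^q\big)\to0.
\]
By \eqref{BL}, $M(v_n)\to\lambda m$. By \eqref{BL} and \eqref{lev}, $\lambda m\le L'$ for some $L'$ depending on $L$ but not on $\lambda$. The embedding, \eqref{nm} and $p^+<q^-$ give $\int|v|^q\le C_LM(v)$ whenever $M(v)\le L'+1$. Thus $m\le C_L\lambda m$. If $\lambda<1/C_L$, then $m=0$ and $M(v_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.app}]
Let $\{e_j^*\}$ be dense in $W^*$, and put $X_n=\bigcap_{j\le n}\ker e_j^*$. Every bounded sequence $u_n\in X_n$ tends weakly to $0$. So by \eqref{wc} there is $X=X_n$ such that $|\int F(x,u)|\le1/(4p^+)$ on the unit sphere of $X$. On this sphere $M(u)=1$, and therefore
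\[
J_\lambda(u)\ge\frac3{4p^+}-C\lambda\ge\frac1{2p^+}\qquad\text{for small }\lambda.
\]
Let $V$ be a complement of $X$, and choose $\widetilde E\subset C_c^\infty(B)$ of dimension $\dim V+k$. By $(\mathcal F3)$ and \eqref{young}, for each $\theta>0$ there is $h_\theta\in L^1(B)$ with $F(x,t)\ge\theta a(x)|t|^{p^+}-h_\theta(x)$ on $B$. All norms on $\widetilde E$ are equivalent, so
\[
J_\lambda(u)\le(1-c\theta)\|u\|^{p^+}+1+\|h_\theta\|_1\qquad\text{for }u\in\widetilde E,
\]
with $c>0$ independent of $\theta$ and $\lambda$. Fix $\theta>1/c$. Then $\{u\in\widetilde E:J_\lambda(u)\ge0\}$ is bounded, and $\sup_{\widetilde E}J_\lambda\le L:=1+\|h_\theta\|_1$ for all $\lambda>0$. Lemmas~\ref{L.AR} and~\ref{L.PS} complete the proof.
\end{proof}

\appendix
\section{Semicontinuity of the Sobolev constant}

\begin{proposition}\label{P.lsc}
The function $\Sigma$ is lower semicontinuous on $\{(\sigma,a):0<\sigma<1,\ 1<a<N/\sigma\}$.
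\end{proposition}

\begin{proof}
Let $(\sigma_n,a_n)\to(\sigma,a)$, with Sobolev exponents $b_n\to b$, and suppose that $\Sigma_n=\Sigma(\sigma_n,a_n)\to\Sigma_*<\infty$. Fix $\eta\in(0,1/2)$. For each $n$ choose a compactly supported Lipschitz function $u\ge0$ with $\|u\|_{b_n}=1$ and $[u]_{\sigma_n,a_n}^{a_n}\le(1+\eta)\Sigma_n^{a_n}$.

Apply Lemma~\ref{L.slice} with $t=b_n$, and put $m_k=\|u^{(k)}\|_{b_n}^{b_n}$. Proposition~\ref{P.sob}, applied to each slice, gives $\sum_km_k^{a_n/b_n}\le1+\eta$. Hence
\[
(1-\eta)^{1+b_n}\le\sum_km_k\le(1+\eta)\big(\max_km_k\big)^{1-a_n/b_n}.
\]
So some slice has $m_k\ge1-\delta(\eta)$, where $\delta(\eta)$ is independent of $n$ and tends to $0$ with $\eta$.

Let $w_n$ be the symmetric decreasing rearrangement of $T_k^{-1}u^{(k)}(T_k^{-b_n/N}x)$. The scaling preserves the $L^{b_n}$ norm and the seminorm. Rearrangement does not increase the seminorm \cite[Theorem 9.2]{AL}. Also $|\{u>T_k\}|\le T_k^{-b_n}$. Therefore
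\[
0\le w_n\le\Lambda,\qquad|\{w_n>0\}|\le1,\qquad\|w_n\|_{b_n}^{b_n}\ge1-\delta(\eta),\qquad[w_n]_{\sigma_n,a_n}^{a_n}\le(1+\eta)\Sigma_n^{a_n}.
\]
By Helly's theorem, a subsequence converges a.e.\ to a bounded, compactly supported function $w$. Dominated convergence gives $\|w\|_b^b\ge1-\delta(\eta)$, and Fatou's lemma gives $[w]_{\sigma,a}^a\le(1+\eta)\Sigma_*^a$. Thus, for small $\eta$,
\[
\Sigma(\sigma,a)^a(1-\delta(\eta))^{a/b}\le(1+\eta)\Sigma_*^a.
\]
Let $\eta\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} F.~J. Almgren, E.~H. Lieb, Symmetric decreasing rearrangement is sometimes continuous, J. Amer. Math. Soc. 2 (1989), 683--773.
\bibitem{ADGK} R. Alvarado, M. Dymek, P. G\'orka, N. Karak, Embeddings of variable Sobolev, Besov, and Triebel--Lizorkin spaces on metric measure spaces, arXiv:2603.19111.
\bibitem{AR} A. Ambrosetti, P.~H. Rabinowitz, Dual variational methods in critical point theory and applications, J. Funct. Anal. 14 (1973), 349--381.
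\bibitem{BHN} L.~M.~M. Bonaldo, E.~J. Hurtado, W. Neves, On a study and applications of the concentration-compactness type principle for systems with critical terms in $\R^N$, arXiv:2209.03061.
\bibitem{BL} H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983), 486--490.
\bibitem{Ch} J. Chabrowski, Concentration-compactness principle at infinity and semilinear elliptic equations involving critical and subcritical Sobolev exponents, Calc. Var. Partial Differential Equations 3 (1995), 493--512.
\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o, M. R\r{u}\v{z}i\v{c}ka, Lebesgue and Sobolev Spaces with Variable Exponents, Lecture Notes in Math. 2017, Springer, 2011.
\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, Bull. Sci. Math. 136 (2012), 521--573.
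\bibitem{EGN} D.~E. Edmunds, A. Gogatishvili, A. Nekvinda, Almost-compact and compact embeddings of variable exponent spaces, arXiv:2101.00182.
\bibitem{FSS} J. Fern\'andez Bonder, N. Saintier, A. Silva, On the Sobolev embedding theorem for variable exponent spaces in the critical range, J. Differential Equations 253 (2012), 1604--1620; arXiv:1111.6952.
\bibitem{FSS2} J. Fern\'andez Bonder, N. Saintier, A. Silva, The concentration-compactness principle for fractional order Sobolev spaces in unbounded domains and applications to the generalized fractional Brezis--Nirenberg problem, NoDEA Nonlinear Differential Equations Appl. 25 (2018).
\bibitem{FS} J. Fern\'andez Bonder, A. Silva, Concentration-compactness principle for variable exponent spaces and applications, Electron. J. Differential Equations 2010, No. 141.
\bibitem{Fu} Y. Fu, The principle of concentration compactness in $L^{p(x)}$ spaces and its application, Nonlinear Anal. 71 (2009), 1876--1892.
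\bibitem{HK} K. Ho, Y.-H. Kim, The concentration-compactness principles for $W^{s,p(\cdot,\cdot)}(\R^N)$ and application, arXiv:1909.09379. Statements are quoted from this version.
\bibitem{KRV} U. Kaufmann, J.~D. Rossi, R. Vidal, Fractional Sobolev spaces with variable exponents and fractional $p(x)$-Laplacians, Electron. J. Qual. Theory Differ. Equ. 2017, No. 76.
\bibitem{KS} K. Kurata, N. Shioji, Compact embedding from $W_0^{1,2}(\Omega)$ to $L^{q(x)}(\Omega)$ and its application to nonlinear elliptic boundary value problem with variable critical exponent, J. Math. Anal. Appl. 339 (2008), 1386--1394.
\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, Part 1, Rev. Mat. Iberoamericana 1 (1985), 145--201.
\bibitem{Ma} V. Maz'ya, Sobolev Spaces, 2nd ed., Springer, 2011.
\bibitem{MOSS} Y. Mizuta, T. Ohno, T. Shimomura, N. Shioji, Compact embeddings for Sobolev spaces of variable exponents and existence of solutions for nonlinear elliptic problems involving the $p(x)$-Laplacian and its critical exponent, Ann. Acad. Sci. Fenn. Math. 35 (2010), 115--130.
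\bibitem{Po} A.~C. Ponce, Elliptic PDEs, Measures and Capacities, EMS Tracts in Mathematics 23, 2016.
\bibitem{SS} N. Saintier, A. Silva, Local existence conditions for an equations involving the $p(x)$-Laplacian with critical exponent in $\R^N$, arXiv:1511.04574.
\bibitem{Sa1} M. Sakuma, Infinitely many solutions for doubly critical variable-order $p(x)$-Choquard--Kirchhoff type equations via the concentration compactness method, arXiv:2401.14528.
\bibitem{Sa2} M. Sakuma, Compact embedding from variable-order Sobolev space to $L^{q(x)}(\Omega)$ and its application to Choquard equation with variable order and variable critical exponent, arXiv:2408.04602.
\bibitem{SV} O. Savin, E. Valdinoci, Density estimates for a nonlocal variational model via the Sobolev inequality, arXiv:1103.6205.
\bibitem{Ta} G. Talenti, Best constant in Sobolev inequality, Ann. Mat. Pura Appl. 110 (1976), 353--372.
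\bibitem{Vy} J. Vyb\'iral, Sobolev and Jawerth embeddings for spaces with variable smoothness and integrability, Ann. Acad. Sci. Fenn. Math. 34 (2009), 529--544.
\end{thebibliography}
\end{document}
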